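\documentclass[10pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{main-theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Hre}{H^{\mathrm{re}}}
\def\ve{\varepsilon}
\def\ind{\mathbf 1}

\title[The initial-to-final-state problem on manifolds]{The initial-to-final-state inverse problem on complete Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

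\begin{document}

\begin{abstract}
The initial-to-final-state inverse problem asks whether a Hamiltonian $-\Delta+V$ is determined by its evolution map at one time $T$. For time-independent potentials in $\R^n$, Ca\~nizares, Caro, Parissis and Zacharopoulos proved uniqueness under decay conditions, and drew attention to the same question on manifolds. We study it on complete Riemannian manifolds. If the manifold is non-compact and its Ricci curvature is bounded below, uniqueness holds at every time, provided that the difference of the potentials is bounded and vanishes at infinity, and that the real part of one of them is at most $\omega^2r^2+C$ with $\omega<\pi/(2T)$. Here $r$ is the distance to a point, and the constant $\pi/(2T)$ is optimal. With no condition on curvature, growth or decay, a potential is determined up to a constant, among its almost everywhere continuous perturbations, at all but countably many times. No time is exceptional for bounded real potentials on flat tori, or for smooth real potentials on spheres. The proofs use neither complex geometrical optics nor stationary states. They rest on a commutation relation and on the behaviour of the evolution at complex times.
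\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a smooth, connected and complete Riemannian manifold without boundary, of dimension $n\geq1$. A quantum particle moving on $M$ in a time-independent electric potential $V$ is described by the initial-value problem
\begin{equation}\label{pb:IVP}
\left\{
\begin{aligned}
& i\partial_t u=-\Delta u+Vu && \textnormal{in}\enspace (0,T)\times M,\\
& u(0,\centerdot)=f && \textnormal{in}\enspace M.
\end{aligned}
\right.
\end{equation}
We call a complex function $V\in L^1_{\mathrm{loc}}(M)$ \emph{admissible} if $\Im V$ is bounded and, for some $\theta<1$ and $C>0$,
\[
\int_M(\Re V)_-|u|^2\leq\theta\int_M|\nabla u|^2+C\int_M|u|^2\qquad\forall u\in H^1(M).
\]
All bounded potentials are admissible, and so are all non-negative locally integrable ones. The Hamiltonian $H=-\Delta+V$ is the operator defined by the closed form
\[
q(u,v)=\int_M\nabla u\cdot\nabla\overline v+Vu\overline v,\qquad
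u,v\in\Q=\Big\{u\in H^1(M):\int_M(\Re V)_+|u|^2<\infty\Big\}.
\]
For $f\in L^2(M)$, the solution of \eqref{pb:IVP} is $e^{-itH}f$, and the \emph{initial-to-final-state map} is $\U_T=e^{-iTH}$. The inverse problem is to recover $V$ from $\U_T$. Adding an element of $\frac{2\pi}T\Z$ to $V$ does not change the data.

This problem was introduced in $\R^n$, $n\geq2$, by Caro and Ruiz, who proved uniqueness for time-dependent potentials with super-exponential decay \cite{CR1,CR2}. For time-independent potentials, Ca\~nizares, Caro, Parissis and Zacharopoulos \cite[Theorem 1]{CCPZ1} reduced the hypotheses to $V\in L^1(\R^n)\cap L^\infty(\R^n)$ with super-linear decay. In \cite{CCPZ2} they reached $V\in L^1(\R^n)\cap L^p(\R^n)$, with $p\geq n/2$ if $n\geq3$ and $p>1$ if $n=2$. Stability was studied in \cite{CZ}. All these proofs recover the Fourier transform of the potential. The introduction of \cite{CCPZ1} names the torus, the sphere and general compact manifolds as settings where the question is also of interest.

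The present paper has two aims. The first is to extend \cite[Theorem 1]{CCPZ1} from $\R^n$ to complete manifolds. The second is to allow potentials that grow arbitrarily fast. Throughout, $V_1$ and $V_2$ are admissible, the objects attached to them are written $H_j$, $q_j$, $\Q_j$, $\U_T^j$, and
\[
W=V_1-V_2.
\]
We write $r$ for the distance to a fixed point $o\in M$, and $|A|$ for the volume of a set $A$.

\begin{main-theorem}\label{th:noncompact}\sl
Let $M$ be non-compact, and assume that for every $\ve>0$ one has $\Ric\geq-\ve r^2$ outside a compact set. Let $T>0$. Suppose that $W$ is bounded and tends to zero at infinity, and that
\[
\Re V_1\leq\omega^2r^2+C_0\qquad\textnormal{for some}\enspace 0<\omega<\frac{\pi}{2T},\enspace C_0\geq0.
\]
Then $\U_T^1=\U_T^2\Rightarrow V_1=V_2$.
\end{main-theorem}

Theorem 1 of \cite{CCPZ1} is a particular case. No rate of decay and no non-trapping condition is required, and the spectrum need not have a continuous part. Thus hyperbolic manifolds with cusps, cylinders and all infinite coverings of compact manifolds are included. The statement is false for $\omega=\pi/(2T)$; see \S\ref{sec:oscillator}.

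If $V_1$ is real, then $W$ may be singular, and it is enough to control the curvature and the size of $V_1$ near a single ray. We say that $W$ is \emph{form-compact} if $u\mapsto|W|^{1/2}u$ is compact from $H^1(M)$ to $L^2(M)$.

\begin{main-theorem}\label{th:ray}\sl
Let $V_1$ be real and $W$ form-compact. Assume that there are a minimizing geodesic ray $\gamma$ and constants $\delta,K>0$ such that, for all $x\in\gamma$,
\begin{equation}\label{in:ray}
\Ric\geq-K\enspace\textnormal{in}\enspace B(x,\delta),\qquad\int_{B(x,\delta)}(V_1)_+\leq K|B(x,\delta)|.
\end{equation}
Then, for every $T>0$, $\U_T^1=\U_T^2\Rightarrow V_1=V_2$.
\end{main-theorem}

By the Sobolev and Rellich theorems, functions in $L^p(\R^n)$ are form-compact when $p$ is finite and in the range of \cite{CCPZ2}. Hence Theorem~\ref{th:ray} contains the result of \cite{CCPZ2} for real potentials, without the $L^1$ condition.

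The next theorem makes no assumption at infinity, either on the manifold or on the potentials. Its exceptional set does not depend on $V_2$.

\begin{main-theorem}\label{th:countable}\sl
For every $M$ and every admissible $V_1$ there is a countable set $\mathcal E\subset(0,\infty)$ with the following property. If $T\in(0,\infty)\setminus\mathcal E$, and $V_2$ is any admissible potential for which $W$ is continuous at almost every point, then
\[
\U_T^1=\U_T^2\iff W\textnormal{ is a constant in }\tfrac{2\pi}T\Z.
\]
\end{main-theorem}

The set $\mathcal E$ cannot be dispensed with, and it may have to be dense; see \S\ref{sec:circle}. Our last theorem treats the compact settings mentioned in \cite{CCPZ1}.

\begin{main-theorem}\label{th:compact}\sl
Let $M$ be compact and $V_1,V_2\in L^\infty(M)$, with $V_1$ real. Let $\lambda_0<\lambda_1\leq\cdots$ be the eigenvalues of $H_1$. Then $\U_T^1=\U_T^2$ implies that $W$ is a constant in $\frac{2\pi}T\Z$ in each of the following cases.
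\begin{itemize}
\item[(a)] Only finitely many of the numbers $\lambda_j-\lambda_0$ belong to $\frac{2\pi}T\Z$. For any $V_1$ this holds at all but countably many times. For $V_1$ in a residual subset of $C^\infty(M;\R)$ it holds at every time.
\item[(b)] $M$ is a flat torus, $V_2$ is real, and $T>0$ is arbitrary.
\item[(c)] $M$ is a round sphere, $V_1$ and $V_2$ are real and smooth, and $T>0$ is arbitrary.
\end{itemize}
\end{main-theorem}

We do not know whether uniqueness holds for all real potentials, on every compact manifold and at every time. We also do not know whether continuity can be removed from Theorem~\ref{th:countable}. Potentials with unbounded imaginary part are not treated here.

The proofs start from the observation that the common map $U=\U_T^1=\U_T^2$ commutes with both Hamiltonians, and therefore with $W$. So $U$ cannot move a state out of a level set of $W$. As a result, the Gaussian off-diagonal decay of $e^{-zH_1}$ near $z=0$ reappears near $z=iT$. The maximum principle adds up the contributions of all such imaginary times, and the outcome contradicts the positivity of the heat flow. This proves Theorems~\ref{th:noncompact} and~\ref{th:countable}. For Theorem~\ref{th:ray}, we use that $U$ also commutes with $H_1+\kappa W$ for large $|\kappa|$. This forces $H_1$ to have a ground state that decays faster than any exponential.

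Several tools are borrowed. The weighted estimate of \S\ref{sec:weighted} is the method of Davies and Gaffney \cite{Davies}, and its interplay with Phragm\'en--Lindel\"of theorems is the subject of \cite{CS}. Hegerfeldt \cite{Heg} used analyticity in time to show that localized states spread. The argument on spheres relies on Weinstein's averaging \cite{Weinstein} and on the results of Guillemin and Widom \cite{Guillemin,Widom}. The reduction from tori to circles uses the directional potentials of \cite{ERT}. A different geometric problem, whose data are the scattering map between $t=-\infty$ and $t=+\infty$, is studied by Jia \cite{Jia}.

Section~\ref{sec:complex} collects the estimates at complex times, and Section~\ref{sec:commutation} establishes the commutation relation. The four theorems are proved in Sections~\ref{sec:proof1}--\ref{sec:proof4}. Section~\ref{sec:examples} contains the counterexamples.

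\section{The evolution at complex times}\label{sec:complex}

In this section $V$ is a fixed admissible potential. We write $\Hre$ for the self-adjoint Hamiltonian with potential $\Re V$, $\lambda_0$ for the bottom of its spectrum, and $b=\|\Im V\|_{L^\infty}$. Since $H=\Hre+i\Im V$, the Dyson series defines $e^{-zH}$ for $\Re z\geq0$. This is a strongly continuous semigroup, holomorphic in $\Re z>0$. For $R>0$ we set
\[
\Omega_R=\{z\in\mathbb C:\Re z>0,\ |z|<R\}.
\]

\subsection{Weighted estimates}\label{sec:weighted}

\begin{lemma}\label{lem:weighted}\sl
Let $\rho$ be a real, bounded and Lipschitz function with $|\nabla\rho|\leq a$. If $z=s+it$ with $s>0$, then
\begin{equation}\label{in:weighted}
\|e^{\rho}e^{-zH}e^{-\rho}\|\leq\exp\Big(\frac{a^2|z|^2}{s}-\lambda_0s+b|t|\Big).
\end{equation}
Consequently, for each $R>0$ there is $C_R$, depending only on $R$, $\lambda_0$ and $b$, such that
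\begin{equation}\label{in:DG}
\|\ind_Be^{-zH}\ind_A\|\leq C_R\exp\Big(-\frac{d(A,B)^2}{4}\Re\frac1z\Big)
\end{equation}
for all $z\in\Omega_R$ and all measurable $A,B\subset M$.
\end{lemma}

\begin{proof}
For $v\in\Q$ put
\[
E(v)=\Re q(v,v),\qquad G=\int_M|\nabla\rho|^2|v|^2,\qquad J=\int_M\Im(\overline v\nabla v)\cdot\nabla\rho.
\]
The Leibniz rule gives
\begin{equation}\label{id:conjugation}
q(e^{-\rho}v,e^{\rho}v)=E(v)-G+2iJ+i\int_M\Im V|v|^2,
\end{equation}
and $E(e^{-i\kappa\rho}v)=E(v)-2\kappa J+\kappa^2G$ for $\kappa\in\R$. Take $v=e^{\rho}e^{-\sigma zH}u$ with $\sigma>0$, and $\kappa=t/s$. Then
\begin{align*}
\frac12\frac{\dd}{\dd\sigma}\|v\|^2&=-\Re\big[z\,q(e^{-\rho}v,e^{\rho}v)\big]
=-sE(e^{-i\kappa\rho}v)+\frac{|z|^2}{s}G+t\int_M\Im V|v|^2\\
&\leq\Big(-\lambda_0s+\frac{a^2|z|^2}{s}+b|t|\Big)\|v\|^2.
\end{align*}
Integration over $0<\sigma<1$ gives \eqref{in:weighted}. For \eqref{in:DG}, let $d=d(A,B)$ and choose $\rho=a\min(d(\centerdot,A),d)$ with $a=sd/(2|z|^2)$.
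\end{proof}

\subsection{Positivity}\label{sec:positivity}

We use the following standard facts about real admissible potentials; see \cite[Chapter 2]{Ouhabaz} and \cite[\S XIII.12]{RS}. If $u\geq0$ is not zero and $s>0$, then $e^{-sH}u>0$ almost everywhere, and $e^{-sH}u$ decreases when the potential increases. If the bottom of the spectrum is an eigenvalue, then it is simple and has an almost everywhere positive eigenfunction, the \emph{ground state}. For complex potentials, some positivity survives at short times.

\begin{lemma}\label{lem:positivity}\sl
If $s>0$, $e^{sb}\leq3/2$ and $0\leq u\in L^2(M)$, then $\Re(e^{-sH}u)\geq\frac12e^{-s\Hre}u$.
\end{lemma}

\begin{proof}
The $k$-th term in the Dyson series of $e^{-sH}u$ is bounded pointwise by $\frac{(sb)^k}{k!}e^{-s\Hre}u$. Hence $|e^{-sH}u-e^{-s\Hre}u|\leq(e^{sb}-1)e^{-s\Hre}u$.
\end{proof}

\subsection{A lemma of Phragm\'en--Lindel\"of type}

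\begin{lemma}\label{lem:PL}\sl
Let $F$ be an operator-valued holomorphic function on $\Omega_R$ with $\|F\|\leq C$. Let $t_1,\dots,t_N$ be distinct points of $[-R/2,R/2]$, and let $c\geq0$. Assume that, for some $C'$,
\[
\|F(z)\|\leq C'\exp\Big(-c\Re\frac1{z-it_j}\Big)\qquad\forall z\in\Omega_R,\enspace 1\leq j\leq N.
\]
Then, for $0<s<R$,
\[
\|F(s)\|\leq C\exp\Big(-c\sum_{j=1}^N\Big[\frac{s}{s^2+t_j^2}-\frac2R\Big]\Big).
\]
\end{lemma}

\begin{proof}
For unit vectors $u$ and $v$, consider
\[
g(z)=\langle F(z)u,v\rangle\exp\Big(c\sum_{j=1}^N\frac1{z-it_j}\Big).
\]
The hypothesis shows that $g$ is bounded near each $it_j$, so $g$ is bounded in $\Omega_R$. The real part of $(z-it_j)^{-1}$ vanishes on the imaginary axis away from $it_j$, and it is at most $2/R$ on $|z|=R$. Thus $\limsup|g|\leq Ce^{2cN/R}$ at all but finitely many boundary points. By the maximum principle for bounded holomorphic functions, $|g(s)|\leq Ce^{2cN/R}$.
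\end{proof}

\section{A commutation relation}\label{sec:commutation}

The following relation takes the place of the orthogonality relation of \cite{CCPZ1}.

\begin{proposition}\label{prop:commutation}\sl
Assume that $\U_T^1=\U_T^2=U$. Then $U$ and $U^*$ map $\Q_1\cap\Q_2$ into itself, and
\begin{equation}\label{id:commutation}
\int_MW\,(Uu)\,\overline v=\int_MW\,u\,\overline{U^*v}\qquad\forall u,v\in\Q_1\cap\Q_2.
\end{equation}
If $W$ is bounded, then $U$ commutes with every bounded Borel function of $W$.
\end{proposition}

\begin{proof}
The operators $H_j$, $H_j^*$ and $\Hre_j$ have the same domain, and $U$ and $U^*$ are bounded on it in the graph norm. By interpolation they are bounded on $\Q_j$. For $u$ in the domain of $H_j$ and $v\in\Q_j$,
\[
q_j(Uu,v)=\langle H_jUu,v\rangle=\langle H_ju,U^*v\rangle=q_j(u,U^*v).
\]
By density, $q_j(Uu,v)=q_j(u,U^*v)$ for all $u,v\in\Q_j$. Subtracting the identities for $j=1$ and $j=2$ gives \eqref{id:commutation}.

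If $W$ is bounded, \eqref{id:commutation} says that $WU=UW$. Multiplication by $W$ is a normal operator, so the last assertion follows from Fuglede's theorem.
\end{proof}

\section{Proof of Theorem \ref{th:noncompact}}\label{sec:proof1}

We first show that a set whose indicator function commutes with $\U_T$ emits abnormally little heat. We then prove a lower bound that is incompatible with this.

\subsection{An upper bound}

\begin{proposition}\label{prop:upper}\sl
Let $V$ be admissible, and assume that $U=e^{-iTH}$ commutes with $\ind_A$. Let $s>0$ and $\beta<\frac{\pi}{4T}\coth\frac{\pi s}{T}$. Then there is $C$ such that, for every measurable $B$,
\[
\|\ind_Be^{-sH}\ind_A\|\leq Ce^{-\beta d(A,B)^2}.
\]
\end{proposition}

\begin{proof}
Since $\sum_{j\in\Z}s/(s^2+j^2T^2)=\frac\pi T\coth\frac{\pi s}T$, we can choose $N$, and then $R>\max(s,2NT)$, so that
\[
\frac14\sum_{|j|\leq N}\Big[\frac{s}{s^2+j^2T^2}-\frac2R\Big]\geq\beta.
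\]
Let $F(z)=\ind_Be^{-zH}\ind_A$ and $c=d(A,B)^2/4$. The commutation hypothesis gives $F(z)=F(z-ijT)U^j$ for $j\in\Z$. By \eqref{in:DG}, for $z\in\Omega_R$ and $|j|\leq N$,
\[
\|F(z)\|\leq C_R,\qquad\|F(z)\|\leq C_{2R}\|U^j\|\exp\Big(-c\Re\frac1{z-ijT}\Big).
\]
Lemma~\ref{lem:PL}, applied to the points $jT$, yields the claim with $C=C_R$.
\end{proof}

\subsection{A lower bound}

Let $M$ be as in Theorem~\ref{th:noncompact}. There is a non-decreasing function $k(\ell)=o(\ell)$, $k\geq0$, such that $\Ric\geq-(n-1)k(\ell)^2$ in $B(o,\ell)$. We need two comparison theorems \cite[Chapter I]{SY}. The Laplacian comparison theorem gives, in the sense of distributions,
\begin{equation}\label{in:laplacian}
\Delta r^2\leq2n+2(n-1)\,r\,k(2r)=o(r^2).
\end{equation}
If $r(y)=\ell$, then $B(o,1)\subset B(y,\ell+1)\subset B(o,2\ell+1)$. The Bishop--Gromov inequality therefore gives
\begin{equation}\label{in:volume}
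|B(y,1)|\geq|B(o,1)|\,(\ell+1)^{-n}e^{-(n-1)(\ell+1)k(2\ell+1)}=e^{-o(\ell^2)}.
\end{equation}

\begin{lemma}\label{lem:lower}\sl
Let $L=-\Delta+\omega^2r^2+C_0$ and $0<|A|<\infty$. If $s>0$ and $\beta>\frac\omega2\coth(2\omega s)$, then there is $c>0$ such that $e^{-sL}\ind_A\geq ce^{-\beta r^2}$ in $M$.
\end{lemma}

\begin{proof}
The function $w(\sigma,\centerdot)=e^{-\sigma L}\ind_A$ is continuous and strictly positive for $\sigma>0$, by parabolic regularity and the strong maximum principle. For $0<\ve<s$ and $\kappa>1$ put
\[
\alpha(\sigma)=\frac\omega2\coth\big(2\omega(\sigma-\ve)\big),\qquad\Phi=e^{-\kappa\alpha(\sigma)r^2},\qquad\ve<\sigma\leq s.
\]
We fix $\ve$ and $\kappa$ so that $\kappa\alpha(s)\leq\beta$. Since $\alpha'=\omega^2-4\alpha^2$,
\[
(\partial_\sigma+L)\Phi=\Big(\kappa\alpha\big[\Delta r^2-4(\kappa-1)\alpha r^2\big]+C_0-(\kappa-1)\omega^2r^2\Big)\Phi.
\]
We have $\alpha\geq\omega/2$. By \eqref{in:laplacian}, there is $r_0>0$ such that the right-hand side is a non-positive distribution in $\{r>r_0\}$.

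Let $c>0$ be the minimum of $w$ on $[\ve,s]\times\{r\leq r_0\}$. For $\eta>0$, the function $y=(c\Phi-w-\eta)_+$ is supported in a compact subset of $(\ve,s]\times\{r>r_0\}$. Testing the inequality $(\partial_\sigma+L)(c\Phi-w)\leq0$ against $y$ gives $\frac{\dd}{\dd\sigma}\int_My^2\leq0$, because the potential of $L$ is non-negative. Hence $y=0$. Letting $\eta\to0$, we get $w(s,\centerdot)\geq c\,\Phi(s,\centerdot)\geq ce^{-\beta r^2}$.
\end{proof}

\subsection{The difference of the potentials vanishes}

Suppose that $\U_T^1=\U_T^2$ and $W\neq0$. For small $\ve>0$, the set $A=\{|W|>\ve\}$ has positive measure, and it is bounded after removing a null set. By Proposition~\ref{prop:commutation}, $\U_T^1$ commutes with $\ind_A$.

Fix $s>0$ so small that Lemma~\ref{lem:positivity} applies to $V_1$. The function $x\coth x$ is strictly increasing for $x>0$, and $\omega<\pi/(2T)$. So we can choose $\beta_1,\beta_2$ with
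\[
\frac\omega2\coth(2\omega s)<\beta_1<\beta_2<\frac\pi{4T}\coth\frac{\pi s}T.
\]
Let $B=B(y,1)$ with $r(y)=\ell$ large. Lemma~\ref{lem:positivity}, monotonicity in the potential and Lemma~\ref{lem:lower} give
\[
\Re\langle e^{-sH_1}\ind_A,\ind_B\rangle\geq\tfrac12\langle e^{-sL}\ind_A,\ind_B\rangle\geq\tfrac c2|B|e^{-\beta_1(\ell+1)^2}.
\]
Since $d(A,B)\geq\ell-C$, Proposition~\ref{prop:upper} gives
\[
|\langle e^{-sH_1}\ind_A,\ind_B\rangle|\leq C|A|^{1/2}|B|^{1/2}e^{-\beta_2(\ell-C)^2}.
\]
Hence $|B|^{1/2}\leq e^{-(\beta_2-\beta_1)\ell^2+O(\ell)}$. As $M$ is complete and non-compact, $\ell$ can be arbitrarily large, and this contradicts \eqref{in:volume}. Theorem~\ref{th:noncompact} is proved.

\section{Proof of Theorem \ref{th:ray}}\label{sec:proof2}

Adding the same real constant to both potentials, we assume that the bottom of the spectrum of $H_1$ is $0$. In \eqref{in:ray} this only changes $K$. The theorem follows at once from Propositions~\ref{prop:groundstate} and~\ref{prop:slow} below.

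\subsection{Non-uniqueness produces a ground state}

This step uses no geometric assumption.

\begin{proposition}\label{prop:groundstate}\sl
Let $V_1$ be real and let $W\neq0$ be form-compact. If $\U_T^1=\U_T^2$, then $H_1$ has a ground state $\phi$, and $e^{ar}\phi\in L^2(M)$ for every $a>0$.
\end{proposition}

\begin{proof}
Compactness implies that $\int_M|W||u|^2\leq\ve\|\nabla u\|^2+C_\ve\|u\|^2$ for every $\ve>0$. In particular $\Q_1=\Q_2=\Q$. The map $U=\U_T^1$ is unitary, maps $\Q$ onto $\Q$, and preserves $q_1$. Taking $v=Uu$ in \eqref{id:commutation}, we see that it also preserves $\int_MW|u|^2$.

Since $W\neq0$, one of the four functions $\pm\Re W$, $\pm\Im W$, which we call $P$, satisfies $\int_MP|u|^2<0$ for some $u\in C_c^\infty(M)$. Fix $a>0$. For $\kappa$ large, the form $\widetilde q$ of the real admissible potential $V_1+\kappa P$ satisfies
\[
\mu\coloneqq\inf\{\widetilde q(u,u):u\in\Q,\ \|u\|=1\}<-a^2.
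\]
A minimizing sequence is bounded in $\Q$, so a subsequence has a weak limit $\psi$ with $\|\psi\|\leq1$. The form $q_1$ is non-negative, hence weakly lower semicontinuous, and $\int_MP|u|^2$ is weakly sequentially continuous. Therefore $\mu\|\psi\|^2\leq\widetilde q(\psi,\psi)\leq\mu<0$, and $\psi$ is a minimizer. By \S\ref{sec:positivity}, it is unique up to a factor, and we may take $\psi>0$. As $U$ preserves $\widetilde q$ and the norm, $U\psi=\zeta\psi$ for some $|\zeta|=1$.

Next we show that $e^{ar}\psi\in L^2(M)$, by Agmon's argument \cite{Agmon}. Put $\rho_m=a\min(r,m)$ and $v_m=e^{\rho_m}\psi$. Testing the equation for $\psi$ against $e^{2\rho_m}\psi$ and using \eqref{id:conjugation}, we get
\[
\widetilde q(v_m,v_m)\leq(\mu+a^2)\|v_m\|^2.
\]
Suppose that $\|v_m\|\to\infty$. Then $u_m=v_m/\|v_m\|$ is bounded in $H^1(M)$ and tends to zero in $L^2_{\mathrm{loc}}(M)$. So $\int_MPu_m^2\to0$, and $0\leq q_1(u_m,u_m)\leq\mu+a^2+o(1)$. This is impossible, and the claim follows by monotone convergence.

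Since $e^{-iTH_1}\psi=\zeta\psi$, the spectral theorem gives $\psi=\sum_\lambda\psi_\lambda$, with $\psi_\lambda\in\ker(H_1-\lambda)$. The sum runs over the discrete set $\{\lambda\geq0:e^{-iT\lambda}=\zeta\}$. Let $\lambda$ be the smallest value with $\psi_\lambda\neq0$. Then
\[
\psi_\lambda=\lim_{s\to\infty}e^{s\lambda}e^{-sH_1}\psi\geq0,
\]
and so $\psi_\lambda=e^{\lambda}e^{-H_1}\psi_\lambda>0$ almost everywhere. The functions $u$ with $|u|\leq C\psi_\lambda$ for some $C$ are dense in $L^2(M)$, and they satisfy $\|e^{-sH_1}u\|=O(e^{-s\lambda})$. Hence the spectrum of $H_1$ lies in $[\lambda,\infty)$. It follows that $\lambda=0$ and $\zeta=1$, and that $\psi_0$ is a non-zero multiple of the ground state $\phi$.

The other values of $\lambda$ are positive multiples of $2\pi/T$. Consequently
\[
\psi_0=\frac1T\int_0^Te^{-(1+it)H_1}\psi\,\dd t.
\]
By \eqref{in:weighted}, $\|e^{\rho_m}\psi_0\|\leq e^{a^2(1+T^2)}\|e^{ar}\psi\|$ for all $m$. Thus $e^{ar}\phi\in L^2(M)$. Since $\phi$ does not depend on $a$, the proof is complete.
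\end{proof}

\subsection{The ground state along a ray}

\begin{proposition}\label{prop:slow}\sl
Assume \eqref{in:ray}, and let $\phi$ be a ground state of $H_1$. Then $e^{ar}\phi\notin L^2(M)$ for $a$ large enough.
\end{proposition}

\begin{proof}
We use Moser's logarithmic estimate. Parametrize $\gamma$ by arc length, and put
\[
\ell=\delta/10,\qquad x_j=\gamma(j\ell/2),\qquad B_j=B(x_j,\ell).
\]
Constants below do not depend on $j$ or on the parameter $\ve$. The curvature bound in $B(x_j,\delta)$ gives the Bishop--Gromov inequality and the local Poincar\'e inequality (a consequence of \cite[Theorem 2.11]{CC}):
\[
|B(x_j,\delta)|\leq C|B(x_j,\ell/2)|,\qquad\int_{B_j}|f-m_j|\leq C\int_{B(x_j,2\ell)}|\nabla f|.
\]
Here $f\in H^1_{\mathrm{loc}}(M)$, and $m_j$ is its mean over $B_j$.

Take $f=\log(\phi+\ve)$ with $0<\ve<1$. Let $0\leq\chi\leq1$ be a Lipschitz function supported in $B(x_j,\delta)$, equal to $1$ on $B(x_j,2\ell)$, and with $|\nabla\chi|\leq1/\ell$. The function $\chi^2/(\phi+\ve)$ is bounded, compactly supported and in $H^1(M)$, so it belongs to $\Q_1$. Testing $H_1\phi=0$ against it gives
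\[
\int_M\chi^2|\nabla f|^2=2\int_M\chi\nabla\chi\cdot\nabla f+\int_MV_1\chi^2\frac{\phi}{\phi+\ve}.
\]
Therefore
\[
\int_M\chi^2|\nabla f|^2\leq4\int_M|\nabla\chi|^2+2\int_M(V_1)_+\chi^2\leq C|B_j|,
\]
and hence $\int_{B_j}|f-m_j|\leq C|B_j|$.

Both $B_j$ and $B_{j+1}$ contain $B(x_j,\ell/2)$ and are contained in $B(x_j,\delta)$. It follows that $|m_{j+1}-m_j|\leq C$ and $|B_{j+1}|\geq|B_j|/C$. Moreover $m_0\geq-C$, since $\phi$ has a positive lower bound on a subset of $B_0$ of positive measure. By Jensen's inequality,
\[
\int_{B_j}(\phi+\ve)^2\geq|B_j|e^{2m_j}\geq e^{-C(j+1)}.
\]
Now let $\ve\to0$. Since $\gamma$ is minimizing, $r\geq j\ell/2-C$ on $B_j$. So $\int_{B_j}e^{2ar}\phi^2\to\infty$ when $a$ is large.
\end{proof}

\section{Proof of Theorem \ref{th:countable}}\label{sec:proof3}

The main point is that a ball can be hidden from another ball only at isolated times.

\begin{proposition}\label{prop:hidden}\sl
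Let $V$ be admissible, let $B,B'\subset M$ be open balls, and let $\tau>0$. Then $\ind_{B'}e^{-itH}\ind_B=0$ for at most finitely many $t\in(0,\tau]$.
\end{proposition}

\begin{proof}
Write $B=B(x,2\delta)$ and $A=B(x,\delta)$, and put $F(z)=\ind_{B'}e^{-zH}\ind_A$. Fix $s>0$ as in Lemma~\ref{lem:positivity}. By that lemma, $\Re\langle F(s)\ind_A,\ind_{B'}\rangle>0$, so $F(s)\neq0$. Choose $R>\max(s,2\tau)$ such that
\[
\eta\coloneqq\frac{s}{s^2+\tau^2}-\frac2R>0.
\]
Let $t_1,\dots,t_N\in(0,\tau]$ be distinct times with $\ind_{B'}e^{-it_jH}\ind_B=0$. Then
\[
F(z)=\ind_{B'}e^{-it_jH}\,\ind_{M\setminus B}\,e^{-(z-it_j)H}\ind_A.
\]
Since $d(A,M\setminus B)\geq\delta$, inequality \eqref{in:DG} shows that Lemma~\ref{lem:PL} applies with $c=\delta^2/4$ and $C=C_R$. We obtain $0<\|F(s)\|\leq C_Re^{-c\eta N}$, which bounds $N$.
\end{proof}

Let $\mathcal B$ be a countable base of the topology of $M$ consisting of balls. Define
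\[
\mathcal E=\{t>0:\ind_{B'}e^{-itH_1}\ind_B=0\textnormal{ for some }B,B'\in\mathcal B\}.
\]
This set depends only on $M$ and $V_1$, and it is countable by Proposition~\ref{prop:hidden}.

Suppose that $\U_T^1=\U_T^2=U$ and that $W$ is not almost everywhere constant. Then $W$ takes different values at two points of continuity. So there are $B,B'\in\mathcal B$, $w\in\mathbb C$ and $\ve>0$ such that $W$ is bounded on $B\cup B'$ and
\[
|W-w|\leq\ve\enspace\textnormal{in}\enspace B,\qquad|W-w|\geq2\ve\enspace\textnormal{in}\enspace B'.
\]
Let $Y:L^2(B)\to L^2(B')$ be the operator $\ind_{B'}U\ind_B$. Applying \eqref{id:commutation} to $u\in C_c^\infty(B)$ and $v\in C_c^\infty(B')$, we find that $WY=YW$. Hence
\[
2\ve\|Y\|\leq\|(W-w)Y\|=\|Y(W-w)\|\leq\ve\|Y\|.
\]
Thus $Y=0$, which means that $T\in\mathcal E$.

Finally, if $W$ is a constant, then $\U_T^2=e^{iTW}\U_T^1$. The two maps then agree exactly when $W\in\frac{2\pi}T\Z$. This proves Theorem~\ref{th:countable}.

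\section{Proof of Theorem \ref{th:compact}}\label{sec:proof4}

Assume that $\U_T^1=\U_T^2=U$. By the last paragraph, it is enough to show that $W$ is constant. We treat case (a) first, then spheres, including the circle, and finally tori.

\subsection{Non-resonant times}

In case (a), the eigenspace $X=\ker(U-e^{-iT\lambda_0})$ is spanned by finitely many eigenfunctions of $H_1$. Its elements are therefore continuous. It contains the ground state $\phi_0$, which is positive everywhere. Let $A$ be the preimage under $W$ of a Borel set. By Proposition~\ref{prop:commutation}, $\ind_A\phi_0\in X$. So $\ind_A$ agrees almost everywhere with a continuous function. As $M$ is connected, $A$ or its complement is null. Hence $W$ is constant.

The condition in (a) holds unless $T=2\pi m/(\lambda_j-\lambda_0)$ for some integers $m,j\geq1$, and these times form a countable set.

We turn to the generic statement. For each $j$, the potentials for which $\lambda_0,\dots,\lambda_j$ are simple form an open dense subset of $C^\infty(M;\R)$ \cite{Albert,Uhlenbeck}. Let $1\leq i<j$, and let $p>1$ be rational. On that subset, the function $\lambda_j-\lambda_0-p(\lambda_i-\lambda_0)$ is differentiable, with differential
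\[
h\longmapsto\int_Mh\,\big(\phi_j^2+(p-1)\phi_0^2-p\phi_i^2\big),
\]
where the $\phi_k$ are real normalized eigenfunctions. The bracket is positive at the zeros of $\phi_i$. Such zeros exist because $\phi_i\perp\phi_0$. So the differential never vanishes, and the zero set of the function is nowhere dense. Thus, for a residual set of potentials, the numbers $\lambda_j-\lambda_0$, $j\geq1$, are pairwise incommensurable. At most one of them then lies in $\frac{2\pi}T\Z$, whatever the value of $T$.

\subsection{Spheres}

By scaling we take the unit sphere. Case (c), and case (b) for $n=1$, follow by applying the next proposition to $V_1$ and to $V_2$. Indeed, if $W$ were not constant, both potentials would be constant, which is absurd.

\begin{proposition}\label{prop:sphere}\sl
Let $V$ and $W$ be real functions on $\Sph^n$, bounded if $n=1$ and smooth if $n\geq2$. If $W$ is not constant and commutes with $e^{-iTH}$ for some $T>0$, then $V$ is constant.
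\end{proposition}

\begin{proof}
We may assume that $V$ has mean zero. Let $H_0=-\Delta$, with eigenvalues $\nu_k=k(k+n-1)$ and eigenprojections $\Pi_k$. We write $\equiv$ for equality modulo compact operators.

\emph{Step 1: averaging.} Define
\[
Q=\sum_k\Pi_kV\Pi_k,\qquad S=\sum_{j\neq k}\frac{\Pi_jV\Pi_k}{\nu_j-\nu_k}.
\]
Since $|\nu_j-\nu_k|\geq|j-k|(j+k)$, the squares of the norms of the blocks of $S$ are summable. The blocks have finite rank, so $S$ is compact. On the domain of $H_0$ we have $H_0S-SH_0=V-Q$, and hence
\[
H(\Id-S)-(\Id-S)(H_0+Q)=SQ-VS.
\]
The right-hand side is compact, and $Q$ commutes with $H_0$. By Duhamel's formula,
\begin{equation}\label{id:averaging}
e^{-itH}\equiv e^{-itH_0}e^{-itQ}\qquad\forall t\in\R.
\end{equation}
If $n=1$, then $Q$ is compact by the Riemann--Lebesgue lemma. If $n\geq2$, then $Q$ is a classical pseudodifferential operator of order zero \cite{Weinstein}. Its principal symbol $\widetilde V(x,\xi)$ is the mean of $V$ over the great circle through $x$ in the direction $\xi$. In both cases $[Q,W]$ is compact. By \eqref{id:averaging}, so is $[e^{-iTH_0},W]$.

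\emph{Step 2: the time is a rational multiple of $\pi$.} Choose coordinates so that $W$ is not constant on the great circle $\{x_1^2+x_2^2=1\}$. Its restriction to this circle has a Fourier coefficient $w_m\neq0$ with $m\geq1$. The normalized harmonics $Y_k=c_k(x_1+ix_2)^k$ concentrate on the circle, and $\langle WY_k,Y_{k+m}\rangle\to w_m$. They tend weakly to zero, so Step 1 gives
\[
(e^{-iT\nu_{k+m}}-e^{-iT\nu_k})\langle WY_k,Y_{k+m}\rangle\to0.
\]
Thus $e^{iT(\nu_{k+m}-\nu_k)}\to1$. The quotient of two consecutive terms of this sequence is $e^{2imT}$. Hence $T'=2mT$ belongs to $2\pi\Z$. The operator $U'=e^{-iT'H}$ commutes with $W$, and $U'\equiv e^{-iT'Q}$ by \eqref{id:averaging}.

\emph{Step 3: $U'=\Id$ and $Q$ is compact.} Let $n=1$, so that $U'\equiv\Id$. If $U'\neq\Id$, then $U'$ has a non-zero finite-dimensional eigenspace $X$. This space is invariant under $H$ and $W$. An eigenvector of $W$ in $X$ vanishes on a set $E$ of positive measure, because $W$ is not constant. If a function in $H^2(\Sph^1)$ vanishes on $E$, its first two derivatives vanish almost everywhere on $E$. Hence $\{u\in X:u|_E=0\}$ is non-zero and invariant under $H$, so it contains an eigenfunction of $H$. That eigenfunction vanishes with its derivative at some point, which is impossible.

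Let $n\geq2$, and put $O=\{\nabla W\neq0\}$. For $u\in L^2(O)$, as $\tau\to+\infty$,
\[
e^{i\tau W}u\rightharpoonup0,\qquad e^{-i\tau W}Qe^{i\tau W}u\to\widetilde V(x,\nabla W)u\quad\textnormal{in }L^2.
\]
For $u\in C_c^\infty(O)$ this is the usual action of a pseudodifferential operator on an oscillating function, and the general case follows by density. The limit is again in $L^2(O)$, so the corresponding convergence holds for the powers of $Q$ and for $e^{-iT'Q}$. Since $U'=e^{-i\tau W}U'e^{i\tau W}$, we obtain
\[
U'u=\beta u\quad\forall u\in L^2(O),\qquad\beta=e^{-iT'\widetilde V(x,\nabla W)}.
\]
Pairing this with an eigenfunction $\phi$ of $H$, of eigenvalue $\lambda$, gives $\beta=e^{-iT'\lambda}$ on $O\cap\{\phi\neq0\}$. This set is all of $O$ for the ground state, and it is never empty, by unique continuation. So $e^{-iT'\lambda}$ does not depend on $\lambda$, that is, $U'=\zeta\Id$.

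Passing to principal symbols in $e^{-iT'Q}\equiv\zeta\Id$, we get $e^{-iT'\widetilde V}=\zeta$. The unit cosphere bundle is connected, so $\widetilde V$ is constant. Its mean is that of $V$, so $\widetilde V=0$. Therefore $Q$ is compact and $\zeta=1$. By Funk's theorem, $V$ is also odd.

\emph{Step 4: the high eigenvalues do not move.} List the eigenvalues of $H$ and of $H_0$ in increasing order, with multiplicity, as $\lambda_j$ and $\nu_{k(j)}$. By the min-max principle, $|\lambda_j-\nu_{k(j)}|\leq\|V\|_{L^\infty}$. Let $\phi$ be a normalized eigenfunction for $\lambda_j$, and write $k=k(j)$. From $(H_0-\lambda_j)\phi=-V\phi$ we get
\[
\|\phi-\Pi_k\phi\|=O(1/k),\qquad(\lambda_j-\nu_k)\Pi_k\phi=Q\Pi_k\phi+O(1/k).
\]
As $Q$ is compact, $\lambda_j-\nu_{k(j)}\to0$. These differences lie in $\frac{2\pi}{T'}\Z$, because $U'=e^{-iT'H_0}=\Id$. Hence $\lambda_j=\nu_{k(j)}$ for all large $j$.

\emph{Step 5: conclusion.} By Step 4, the function $D(s)=\Tr e^{-sH}-\Tr e^{-sH_0}$ extends to an entire function with $D(0)=0$. Let $p_s$ be the heat kernel of $H_0$. It is constant on the diagonal, so the first-order term in the Dyson series of $D$ vanishes. As $s\to0^+$,
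\[
D(s)=\frac s2\int_0^s\iint V(x)V(y)\,p_\sigma(x,y)\,p_{s-\sigma}(x,y)\,\dd x\,\dd y\,\dd\sigma+O(s^{3-n/2}).
\]
The kernels $p_\sigma(x,y)p_{s-\sigma}(x,y)/p_s(x,x)$ form an approximate identity, uniformly in $0<\sigma<s$. Thus
\[
D(s)=\frac{s^2}{2(4\pi s)^{n/2}}\Big(\int_{\Sph^n}V^2+o(1)\Big).
\]
If $V\neq0$, then $2-n/2$ must be a positive integer, which means that $n=2$.

For $n=2$ we use Widom's theorem \cite{Widom}, which complements the work of Guillemin \cite{Guillemin}: if $V\in C^\infty(\Sph^2)$ is real and odd, and $\lambda_j-\nu_{k(j)}=o(k(j)^{-2})$, then $V=0$. Its hypotheses hold by Steps 3 and 4.
\end{proof}

\subsection{Flat tori}

Let $M=\R^n/\Lambda$ with $n\geq2$, and let $\Lambda^*$ be the lattice of those $\xi$ for which $e^{i\xi\cdot x}$ is $\Lambda$-periodic. For a primitive vector $\eta\in\Lambda^*$, put
\[
V^\eta(x)=\sum_{m\in\Z}\widehat V(m\eta)e^{im\eta\cdot x}.
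\]
This is the average of $V$ over a subtorus, so it is real and bounded when $V$ is.

Choose $p\perp\eta$ with $p\cdot\xi\neq0$ for all $\xi\in\Lambda^*\setminus\Z\eta$. By Dirichlet's approximation theorem, there are integers $N_l\to\infty$ and vectors $k_l\in\Lambda^*$ with $k_l-N_lp\to0$. Then
\begin{equation}\label{id:boosts}
k_l\cdot\eta\to0,\qquad|k_l\cdot\xi|\to\infty\quad\forall\xi\in\Lambda^*\setminus\Z\eta.
\end{equation}
If $u$ solves \eqref{pb:IVP} with initial state $e^{ik_l\cdot x}f$, then
\[
w_l(t,x)=e^{-ik_l\cdot x-i|k_l|^2t}\,u(t,x+2tk_l)
\]
solves the Schr\"odinger equation with potential $V(x+2tk_l)$ and initial state $f$. Since $\U_T^1=\U_T^2$, the state $w_l(T,\centerdot)$ is the same for $V=V_1$ and $V=V_2$.

We claim that $w_l\to w$ in $C([0,T];L^2(M))$, where $w$ is the solution with potential $V^\eta$ and initial state $f$. By Duhamel's formula and Gr\"onwall's inequality, it suffices to show that
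\[
\sup_{0\leq t\leq T}\Big\|\int_0^te^{-i\sigma\Delta}\big[\big(V(\centerdot+2\sigma k_l)-V^\eta\big)w(\sigma,\centerdot)\big]\,\dd\sigma\Big\|\to0.
\]
We check this for every $w\in C([0,T];L^2(M))$. By linearity and density we may take $w=\alpha(\sigma)e^{i\xi'\cdot x}$ with $\alpha\in C^1$ and $\xi'\in\Lambda^*$. This $w$ is bounded, so we may approximate $V$ in $L^2(M)$ and reduce to $V=e^{i\xi\cdot x}$. If $\xi\in\Z\eta$, the integrand tends to zero uniformly by \eqref{id:boosts}. Otherwise, an integration by parts in $\sigma$ bounds the integral by $C/|k_l\cdot\xi|$. This proves the claim.

Hence $V_1^\eta$ and $V_2^\eta$ have the same initial-to-final-state map. Restrict it to functions of $\eta\cdot x\in\R/2\pi\Z$. We obtain the problem on the circle, at time $|\eta|^2T$ and with potentials $|\eta|^{-2}V_j^\eta$. By the case $n=1$, $W^\eta$ is constant. Every non-zero element of $\Lambda^*$ is a multiple of a primitive one, so $\widehat W(\xi)=0$ for all $\xi\neq0$. This completes the proof of Theorem~\ref{th:compact}.

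\section{Two counterexamples}\label{sec:examples}

Both examples are Darboux transforms in one dimension. They carry over to any product $M\times N$, with potentials that do not depend on the second factor.

\subsection{The constant in Theorem \ref{th:noncompact} is optimal}\label{sec:oscillator}

On $M=\R$, take $T=\pi/2$ and
\[
V_1=x^2,\qquad V_2=x^2+\frac{8(2x^2-1)}{(1+2x^2)^2}.
\]
The potential $V_2$ and the following factorization are known; see \cite{CPRS,FS}. Let $A=\partial_x+x+4x/(1+2x^2)$. Then $AA^*=H_1+5$ and $A^*A=H_2+3$.

Let $h_k$ be the Hermite functions, so that $H_1h_k=(2k+1)h_k$. The function $A^*h_k$ is an eigenfunction of $H_2$, with eigenvalue $2k+3$ and parity $(-1)^{k+1}$. The orthogonal complement of these functions is $\ker A$. It is spanned by the even function $e^{-x^2/2}/(1+2x^2)$, whose eigenvalue is $-3$. It follows that
\[
(\U_{\pi/2}^1f)(x)=(\U_{\pi/2}^2f)(x)=-if(-x).
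\]
Here $W=O(x^{-2})$ and $\omega=1=\pi/(2T)$. Scaling gives an example for each $T$, and products with a compact manifold give one in each dimension. The example also shows that the bound on $V_1$ in \eqref{in:ray} cannot be omitted.

\subsection{The exceptional times can be dense}\label{sec:circle}

On $M=\R/2\pi\Z$, let $N$ be an odd positive integer and $\nu=N/2$. Put
\[
a(x)=\nu\cot(\nu(x+i)),\qquad V_1=0,\qquad V_2=-2a'=\frac{2\nu^2}{\sin^2(\nu(x+i))}.
\]
The potential $V_2$ is smooth and complex, of the type studied by Gasymov \cite{Gasymov}. Since $a'+a^2=-\nu^2$, the operator $A=\partial_x-a$ satisfies $H_2A=AH_1$.

Let $T$ be a positive multiple of $2\pi/N$. Then $e^{-iT(k+N)^2}=e^{-iTk^2}$ for all $k\in\Z$, so $\U_T^1$ commutes with multiplication by $e^{\pm iNx}$. The function $a$ has period $2\pi/N$, so $\U_T^1$ commutes with $A$. Hence
\[
\U_T^2Ae^{ikx}=A\,\U_T^1e^{ikx}=\U_T^1Ae^{ikx}\qquad\forall k\in\Z.
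\]
If $v$ is orthogonal to all the functions $Ae^{ikx}$, then $\overline v\,'+a\overline v=0$, so $\overline v=c/\sin(\nu(x+i))$. This function changes sign under $x\mapsto x+2\pi$, because $N$ is odd. So $c=0$, and therefore $\U_T^1=\U_T^2$.

Thus, for $V_1=0$ on the circle, the set $\mathcal E$ of Theorem~\ref{th:countable} must contain the dense set of times $2\pi m/N$ with $m\geq1$ and $N$ odd. The example also shows that $V_2$ must be real in Theorem~\ref{th:compact}(b). On the cylinder $\Sph^1\times\R$, it shows that the decay conditions on $W$ in Theorems~\ref{th:noncompact} and~\ref{th:ray} cannot be omitted.

\begin{thebibliography}{99}

\bibitem{Agmon} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton University Press, 1982.

\bibitem{Albert} J. H. Albert, Genericity of simple eigenvalues for elliptic PDE's, \emph{Proc. Amer. Math. Soc.} 48 (1975), 413--418.

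\bibitem{CCPZ1} M. Ca\~nizares, P. Caro, I. Parissis and T. Zacharopoulos, The initial-to-final-state inverse problem with time-independent potentials, arXiv:2503.06205.

\bibitem{CCPZ2} M. Ca\~nizares, P. Caro, I. Parissis and T. Zacharopoulos, The initial-to-final-state inverse problem with critically-singular potentials, arXiv:2602.12122.

\bibitem{CZ} M. Ca\~nizares and T. Zacharopoulos, Stability estimates for the initial-to-final-state inverse problem, arXiv:2609.00257.

\bibitem{CPRS} J. F. Cari\~nena, A. M. Perelomov, M. F. Ra\~nada and M. Santander, A quantum exactly solvable nonlinear oscillator related to the isotonic oscillator, \emph{J. Phys. A} 41 (2008), 085301.

\bibitem{CR1} P. Caro and A. Ruiz, An inverse problem for data-driven prediction in quantum mechanics, \emph{J. Math. Phys.} 65 (2024); arXiv:2302.10553.

\bibitem{CR2} P. Caro and A. Ruiz, The initial-to-final-state inverse problem with unbounded potentials and Strichartz estimates, arXiv:2512.04796.

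\bibitem{CC} J. Cheeger and T. H. Colding, Lower bounds on Ricci curvature and the almost rigidity of warped products, \emph{Ann. of Math.} 144 (1996), 189--237.

\bibitem{CS} T. Coulhon and A. Sikora, Gaussian heat kernel upper bounds via the Phragm\'en--Lindel\"of theorem, \emph{Proc. Lond. Math. Soc.} 96 (2008), 507--544.

\bibitem{Davies} E. B. Davies, Heat kernel bounds, conservation of probability and the Feller property, \emph{J. Anal. Math.} 58 (1992), 99--119.

\bibitem{ERT} G. Eskin, J. Ralston and E. Trubowitz, On isospectral periodic potentials in $\R^n$, \emph{Comm. Pure Appl. Math.} 37 (1984), 647--676.

\bibitem{FS} J. M. Fellows and R. A. Smith, Factorization solution of a family of quantum nonlinear oscillators, \emph{J. Phys. A} 42 (2009), 335303.

\bibitem{Gasymov} M. G. Gasymov, Spectral analysis of a class of second-order non-self-adjoint differential operators, \emph{Funct. Anal. Appl.} 14 (1980), 11--15.

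\bibitem{Guillemin} V. Guillemin, Some spectral results for the Laplace operator with potential on the $n$-sphere, \emph{Adv. Math.} 27 (1978), 273--286.

\bibitem{Heg} G. C. Hegerfeldt, Causality, particle localization and positivity of the energy, in \emph{Irreversibility and causality}, Lecture Notes in Physics 504, Springer, 1998.

\bibitem{Jia} Q. Jia, Determining potentials from the scattering map of the time-dependent Schr\"odinger equation, arXiv:2606.26581.

\bibitem{Ouhabaz} E. M. Ouhabaz, \emph{Analysis of heat equations on domains}, Princeton University Press, 2005.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of modern mathematical physics IV}, Academic Press, 1978.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Lectures on differential geometry}, International Press, 1994.

\bibitem{Uhlenbeck} K. Uhlenbeck, Generic properties of eigenfunctions, \emph{Amer. J. Math.} 98 (1976), 1059--1078.

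\bibitem{Weinstein} A. Weinstein, Asymptotics of eigenvalue clusters for the Laplacian plus a potential, \emph{Duke Math. J.} 44 (1977), 883--892.

\bibitem{Widom} H. Widom, The Laplace operator with potential on the 2-sphere, \emph{Adv. Math.} 31 (1979), 63--66.

\end{thebibliography}

\end{document}
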